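\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\name}[1]{\textsc{#1}}

\title{Equilibria in infinite sequential games via records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Roux and Pauly that transfers determinacy of win-lose games to the existence of Nash equilibria in multi-player multi-outcome infinite sequential games. Each player changes her strategy only when her best guarantee sets a new record. This rule is explicit, and its verification needs no limit of strategies, no recursive description of the guarantees and no induction along the play.

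The transfer theorems for subgame perfect equilibria in antagonistic games follow from the same lemma. The lemma also applies to well-founded preferences that are not strict weak orders.
\end{abstract}

\section{Introduction}

In logic, infinite sequential games usually have two players and two outcomes \cite{gs}, and the basic existence result is Borel determinacy, due to \name{Martin} \cite{martin}. In game theory there may be many players and many outcomes, and one asks for equilibria. Transfer theorems connect the two settings. \name{Mertens} and \name{Neyman} (see \cite{mertens}) derived $\varepsilon$-Nash equilibria for bounded Borel payoffs from determinacy, and \name{Le Roux} \cite{lr} derived Nash equilibria for preferences without infinite ascending chains. \name{Le Roux} and \name{Pauly} \cite{lp} then allowed such chains. Their most general result, \cite[Theorem 25]{lp}, is reproved here as Theorem~\ref{thm:ne}.

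The proofs have two steps. One finds a play that gives each player at least what she could secure at any of her nodes on it, and one supports this play by threats. The second step is routine, and we keep it as it is in \cite{lr,lp}. The work lies in the first. In \cite{lr} the play comes from the limit of a sequence of strategy profiles. The simplest earlier proof known to us is the one in \cite{lp}, which repairs a strategy level by level and passes to the limit. It uses recursive equations for the best guarantee to show, by induction, that this guarantee does not deteriorate along the play.

We show that this analysis can be omitted. Let each player follow an optimal strategy chosen at her latest \emph{record}, that is, at the latest of her nodes whose best guarantee beats those of all her earlier nodes. Records improve by definition, whatever happens between them. If a play has infinitely many, then the limit hypothesis of the theorem applies to them word for word. If it has a last one, then the player follows a single strategy from there on. This is the whole of the first step (Lemma~\ref{lem:records}).

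The idea of switching sparingly between optimal strategies is not ours. It drives the constructions in \cite{lr,lp}, and it has relatives in stochastic games, such as the reset strategies of \cite{gk} and the subgame $\varepsilon$-maxmin strategies discussed in \cite{fs}. Our contribution is to choose the switching times so that nothing has to be proved about how guarantees evolve.

The proof of Theorem~\ref{thm:ne} is complete by the middle of Section~\ref{sec:records} and uses no outside result. The later sections cover the other main results of \cite{lp}, whose arXiv numbering we use throughout.

\begin{center}
{\bf Overview}\\[1mm]
\begin{tabular}{ll|ll}
Games & Equilibrium & In \cite{lp} & Here\\
\hline\hline
any set of players & Nash & Theorem 25 & Theorem~\ref{thm:ne}\\
antagonistic, finitely many outcomes & subgame perfect & Theorem 23 & Theorem~\ref{thm:fo}\\
antagonistic, finitely many choices & subgame perfect & Theorem 22 & Theorem~\ref{thm:fc}\\
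compact strategies, open preferences & Nash & Theorem 7 & Theorem~\ref{thm:top}
\end{tabular}
\end{center}

\section{Background}

\begin{definition}[Infinite sequential game, cf.~\cite{lr,lp}]
A \emph{game} $\langle A,C,d,O,v,(\prec_a)_{a\in A}\rangle$ has non-empty sets $A$ of players, $C$ of choices and $O$ of outcomes. The map $d:C^*\to A$ gives the owner of each \emph{node}, and $v:C^\omega\to O$ gives the outcome of each \emph{play}. The relation $o\prec_a o'$ means that $a$ prefers $o'$ to $o$.
\end{definition}

We write $\epsilon$ for the root, $\sqsubseteq$ and $\sqsubset$ for the prefix and proper prefix relations, and $p_{<n}$ for $p_0\dots p_{n-1}$. A node is \emph{on} a play if it is a prefix of it. An \emph{$a$-node} is a node owned by $a$, and a \emph{strategy} of $a$ maps the $a$-nodes to $C$. For a partial function $s$ from $C^*$ to $C$, the plays that follow $s$ from $\gamma$ form the set
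\[
P(\gamma,s):=\{q\in\gamma C^\omega \mid q_n=s(q_{<n})\text{ whenever } n\ge|\gamma|\text{ and } s(q_{<n})\text{ is defined}\}.
\]
A \emph{profile} is a total function $\sigma:C^*\to C$, and it \emph{induces} from $\gamma$ the only play in $P(\gamma,\sigma)$. It is a \emph{Nash equilibrium} if no player, by changing it at her own nodes, can induce from $\epsilon$ an outcome that she prefers. It is \emph{subgame perfect} if the same holds from every node.

In the \emph{win-lose game} $\langle C,D,W\rangle$ the first player moves at the nodes in $D$, the second player moves elsewhere, and the first player wins exactly the plays in $W$. The game is \emph{determined} if one of them has a winning strategy.

A relation $\prec$ is a \emph{strict weak order} if $x\preceq y:\Leftrightarrow\neg(y\prec x)$ defines a total preorder. Its \emph{terminal intervals} are the sets closed upwards under $\preceq$. They are closed under intersection, and any two are comparable under inclusion.

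\begin{definition}[Guarantees, cf.~{\cite[Definition 17]{lp}}]
For a node $\gamma$ and a strategy $s$ of $a$, let
\[
g_a(\gamma,s):=\{o\in O\mid \exists q\in P(\gamma,s),\ \neg(o\prec_a v(q))\},
\qquad G_a(\gamma):=\bigcap_s g_a(\gamma,s).
\]
We call $G_a(\gamma)$ the \emph{best guarantee}, and we call $s$ \emph{optimal at $\gamma$} if $g_a(\gamma,s)=G_a(\gamma)$.
\end{definition}

Thus $o\in G_a(\gamma)$ says that $a$ cannot force, from $\gamma$, an outcome that she prefers to $o$. For a strict weak order, $g_a(\gamma,s)$ is the least terminal interval including $v[P(\gamma,s)]$. Smaller guarantees are better.

\section{The record argument}\label{sec:records}

A player cannot simply adopt a fresh optimal strategy at each node. If her aim is to play $1$ at some point, then ``play $0$ now and $1$ next'' is always optimal, but adopting it anew at every step loses (cf.~\cite{lr}). Lemma~\ref{lem:records} below tells her when to switch. We state it for arbitrary sets of outcomes, since its proof uses no other property of guarantees.

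\begin{lemma}\label{lem:records}
Fix a player $a$. Let each $a$-node $\gamma$ carry a set $I_\gamma\subseteq O$ and a strategy $t_\gamma$ of $a$, subject to the following.
\begin{enumerate}
\item $v[P(\gamma,t_\gamma)]\subseteq I_\gamma$ for every $a$-node $\gamma$.
\item Any two of the sets $I_\gamma$ are comparable under inclusion.
\item If $\gamma_0\sqsubset\gamma_1\sqsubset\cdots$ are $a$-nodes on a play $p$ and $I_{\gamma_0}\supsetneq I_{\gamma_1}\supsetneq\cdots$, then $v(p)\in\bigcap_n I_{\gamma_n}$.
\end{enumerate}
Then $a$ has a strategy $s$ such that $v(p)\in I_\gamma$ for every $p\in P(\epsilon,s)$ and every $a$-node $\gamma$ on $p$.
\end{lemma}

\begin{proof}
Call an $a$-node $\gamma$ a \emph{record} if $I_\gamma\subsetneq I_\delta$ for all $a$-nodes $\delta\sqsubset\gamma$. For an $a$-node $\gamma$, let $r(\gamma)$ be the last record among its prefixes. By Condition 2, this is the first $a$-node $\delta\sqsubseteq\gamma$ at which $I_\delta$ is smallest, so $I_{r(\gamma)}\subseteq I_\gamma$. Define
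\[
s(\gamma):=t_{r(\gamma)}(\gamma).
\]
Let $p\in P(\epsilon,s)$, and let $\gamma$ be an $a$-node on $p$. If there are infinitely many records on $p$, then $v(p)\in I_{r(\gamma)}$ by Condition 3. Otherwise $p$ follows $t_\delta$ from its last record $\delta$, so $v(p)\in I_\delta\subseteq I_{r(\gamma)}$ by Condition 1.
\end{proof}

A \emph{threat against $a$ at $(\gamma,o)$} is a function $\tau$ from the nodes not owned by $a$ to $C$ such that no $q\in P(\gamma,\tau)$ satisfies $o\prec_a v(q)$. Determinacy serves only to supply threats.

\begin{observation}\label{obs:threat}
Let $o\in G_a(\gamma)$, let $D:=d^{-1}(a)\cup(C^*\setminus\gamma C^*)$, and let $W:=\{q\in\gamma C^\omega\mid o\prec_a v(q)\}$. If $\langle C,D,W\rangle$ is determined, then there is a threat against $a$ at $(\gamma,o)$.
\end{observation}

\begin{proof}
The first player alone decides whether $\gamma$ is reached, and she loses if it is not. A winning strategy of hers would therefore give a strategy $s$ of $a$ with $o\notin g_a(\gamma,s)$, which is impossible. So the second player has a winning strategy, and any extension of it is a threat.
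\end{proof}

\begin{theorem}[{\cite[Theorem 25]{lp}}]\label{thm:ne}
Consider a game and a class $\Gamma\subseteq\mathcal P(C^\omega)$ such that the following hold for every player $a$.
\begin{enumerate}
\item $\prec_a$ is a strict weak order.
\item $\langle C,D,W\rangle$ is determined whenever $D\subseteq C^*$ and $W\in\Gamma$.
\item $v^{-1}[I]\cap\gamma C^\omega\in\Gamma$ for all $\prec_a$-terminal intervals $I$ and all nodes $\gamma$.
\item\label{c:limit} If $\gamma_0\sqsubset\gamma_1\sqsubset\cdots$ are $a$-nodes on a play $p$ and $G_a(\gamma_0)\supsetneq G_a(\gamma_1)\supsetneq\cdots$, then $v(p)\in\bigcap_n G_a(\gamma_n)$.
\item\label{c:optimal} For each node $\gamma$, some strategy of $a$ is optimal at $\gamma$.
\end{enumerate}
Then the game has a Nash equilibrium.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:records} to each player $a$, with $I_\gamma:=G_a(\gamma)$ and $t_\gamma$ optimal at $\gamma$. Its hypotheses are Conditions \ref{c:optimal}, 1 and \ref{c:limit}. The resulting strategies induce a play $p$ with $v(p)\in G_{d(\gamma)}(\gamma)$ for all $\gamma$ on $p$. The outcomes that a player prefers to $v(p)$ form a terminal interval. So Conditions 2 and 3 and Observation~\ref{obs:threat} give, for each $\gamma$ on $p$, a threat $\tau_\gamma$ against $d(\gamma)$ at $(\gamma,v(p))$.

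Let $\sigma$ follow $p$ at the nodes on $p$. At any other node $\delta$, let $\sigma(\delta):=\tau_\gamma(\delta)$, where $\gamma$ is the longest common prefix of $\delta$ and $p$; the choice is arbitrary if $\tau_\gamma(\delta)$ is undefined. Then $\sigma$ induces $p$. Suppose that $a$ alone deviates and induces $q$. If $q=p$, she gains nothing, as $\prec_a$ is irreflexive. Otherwise $q$ leaves $p$ at an $a$-node $\gamma$, and $q\in P(\gamma,\tau_\gamma)$, so again she gains nothing.
\end{proof}

The freedom to choose the sets $I_\gamma$ has a further use. As discussed after \cite[Theorem 26]{lp}, extending partial preferences to linear ones may create terminal intervals whose win-lose games are not known to be determined. For well-founded preferences, Corollary~\ref{cor:wf} avoids this problem, whatever the number of outcomes. Here we invoke Borel determinacy: $\langle C,D,W\rangle$ is determined for every discrete $C$, every $D$ and every Borel $W$ (\cite{martin}, \cite[Theorem 20.5]{kechris}).\footnote{To make the moves alternate, let both players name a choice in each round and keep only the owner's.}

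\begin{corollary}\label{cor:wf}
Suppose that no $\prec_a$ admits an infinite chain $o_0\prec_a o_1\prec_a\cdots$, and that all the sets $\{q\in C^\omega\mid o\prec_a v(q)\}$ are Borel. Then the game has a Nash equilibrium.
\end{corollary}

\begin{proof}
Define ordinal ranks by $\rho_a(o):=\sup\{\rho_a(o')+1\mid o\prec_a o'\}$. For an $a$-node $\gamma$, let $\alpha_\gamma$ be the least ordinal such that some strategy $t_\gamma$ forces $\rho_a\circ v<\alpha_\gamma$ from $\gamma$. Put $I_\gamma:=\{o\mid\rho_a(o)<\alpha_\gamma\}$. Lemma~\ref{lem:records} applies to each player, its third condition being vacuous. Let $p$ be the play induced by the resulting strategies. At an $a$-node $\gamma$ on $p$ we have $\rho_a(v(p))<\alpha_\gamma$, so $a$ cannot force a rank below $\rho_a(v(p))$. Hence $v(p)\in G_a(\gamma)$. Observation~\ref{obs:threat} supplies threats, and the second paragraph of the proof of Theorem~\ref{thm:ne} applies unchanged.
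\end{proof}

For Borel payoffs that are bounded above, let $x\prec_a y$ mean $x_a+\varepsilon<y_a$. We recover the $\varepsilon$-Nash equilibria of \cite[Corollary 28]{lp}.

\section{Subgame perfect equilibria in antagonistic games}

In this section $A=\{a,b\}$, the relation $\prec_a$ is a strict weak order, and $\prec_b$ is its inverse. Conditions~\ref{c:limit} and~\ref{c:optimal} always refer to Theorem~\ref{thm:ne}. Lemma~\ref{lem:spe} below contains what Theorems~\ref{thm:fo} and~\ref{thm:fc} have in common. Each player uses the record rule and restarts it after her own deviations.

\begin{lemma}\label{lem:spe}
Suppose that both players satisfy Conditions~\ref{c:limit} and~\ref{c:optimal}, and that there is a threat against $X$ at $(\gamma,o)$ whenever $X\in\{a,b\}$ and $o\in G_X(\gamma)$. Then the game has a subgame perfect equilibrium.
\end{lemma}

\begin{proof}
For each node $\eta$, Lemma~\ref{lem:records} applied to the best guarantees in the subgame at $\eta$ gives a strategy $u_\eta$ of $a$. For each node $\gamma$, let $\eta(\gamma)$ be the shortest prefix $\eta$ of $\gamma$ such that $\gamma$ is on a play in $P(\eta,u_\eta)$. Put $s_a(\gamma):=u_{\eta(\gamma)}(\gamma)$ at $a$-nodes. We claim that
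\[
v[P(\gamma,s_a)]\subseteq G_a(\gamma)\quad\text{for every node }\gamma.
\]
Let $p\in P(\gamma,s_a)$. Neither a move of $b$ nor a move prescribed by $s_a$ changes $\eta(\cdot)$, so $p\in P(\eta(\gamma),u_{\eta(\gamma)})$. If $p$ has no $a$-node extending $\gamma$, then $p\in P(\gamma,t)$ for all strategies $t$ of $a$, so $v(p)\in G_a(\gamma)$. Otherwise let $\delta$ be the first such node. Then $P(\delta,t)\subseteq P(\gamma,t)$ for all $t$, so $v(p)\in G_a(\delta)\subseteq G_a(\gamma)$. This proves the claim. Define $s_b$ likewise.

Let $o$ be the outcome induced by $(s_a,s_b)$ from a node $\gamma$. As $o\in G_a(\gamma)$, there is a threat $\tau$ against $a$ at $(\gamma,o)$, and $\tau$ is a strategy of $b$. Any play $q$ that $a$ can induce from $\gamma$ against $s_b$ satisfies $v(q)\in G_b(\gamma)\subseteq g_b(\gamma,\tau)$. Hence $v(q)\preceq_a v(q')\preceq_a o$ for some $q'\in P(\gamma,\tau)$, and $a$ gains nothing. The case of $b$ is symmetric.
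\end{proof}

\begin{theorem}[{\cite[Theorem 23]{lp}}]\label{thm:fo}
Let $O$ be finite, and let $\Gamma\subseteq\mathcal P(C^\omega)$ satisfy the following.
\begin{enumerate}
\item $\{q\in C^\omega\mid v(\gamma q)\in O'\}\in\Gamma$ for all $O'\subseteq O$ and all nodes $\gamma$.
\item $\langle C,D,W\rangle$ is determined whenever $D\subseteq C^*$ and $W\in\Gamma$.
\end{enumerate}
Then the game has a subgame perfect equilibrium.
\end{theorem}

\begin{proof}
The guarantees of each player form a finite chain, which gives Conditions~\ref{c:limit} and~\ref{c:optimal}. Deleting the opening $\gamma$ from the win-lose game of Observation~\ref{obs:threat} leaves an equivalent game with winning set in $\Gamma$. So the threats exist, and Lemma~\ref{lem:spe} applies.
\end{proof}

When $C$ rather than $O$ is finite, the existence of optimal strategies needs an argument. Ours is that of \cite[Lemma 19]{lp}, with the limit construction removed.

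\begin{theorem}[{\cite[Theorem 22]{lp}}]\label{thm:fc}
Let $C$ be finite, let $\Gamma\subseteq\mathcal P(C^\omega)$, and suppose the following for both $X\in\{a,b\}$.
\begin{enumerate}
\item If $\gamma_0\sqsubset\gamma_1\sqsubset\cdots$ are $X$-nodes\footnote{The statement in \cite{lp} has $a$-nodes for both values of $X$. This is a misprint: the condition would be vacuous when $b$ owns every node, and \cite[Example 15]{lp} would be a counterexample.} on a play $p$, and $s_0,s_1,\dots$ are strategies of $X$ with $g_X(\gamma_0,s_0)\supsetneq g_X(\gamma_1,s_1)\supsetneq\cdots$, then $v(p)\in\bigcap_n g_X(\gamma_n,s_n)$.
\item $v^{-1}[I]\cap\gamma C^\omega\in\Gamma$ for all $\prec_X$-terminal intervals $I$ and all nodes $\gamma$.
\item $\langle C,D,W\rangle$ is determined whenever $D\subseteq C^*$ and $W\in\Gamma$.
\end{enumerate}
Then the game has a subgame perfect equilibrium.
\end{theorem}

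\begin{proof}
Threats exist by Observation~\ref{obs:threat}. By Lemma~\ref{lem:spe} it suffices to prove Condition~\ref{c:optimal}, because Condition~\ref{c:limit} is then the case of the first assumption where each $s_n$ is optimal at $\gamma_n$. Fix $X$ and $\gamma$, drop the index $X$, and put $I:=G(\gamma)$.

Call a node $\delta$ \emph{safe} if $G(\delta)\subseteq I$, and \emph{won} if $g(\delta,t)\subseteq I$ for some $t$. If the opponent owns a safe node $\delta$, then all its children are safe, since $P(\delta c,t)\subseteq P(\delta,t)$. If $X$ owns it, then every $g(\delta,t)=g(\delta\, t(\delta),t)$ includes the smallest of the finitely many sets $G(\delta c)$, so some child is safe. Starting at the safe node $\gamma$, let $s$ move to safe children until a won node is met, and then follow a witness $t$ for that node. As $I$ is a terminal interval, $s$ is optimal at $\gamma$ provided that $v[P(\gamma,s)]\subseteq I$.

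Suppose that $p\in P(\gamma,s)$ and $v(p)\notin I$. Then every node $\delta$ on $p$ from $\gamma$ onwards is safe and not won. By safety, some $t$ has $v(p)\notin g(\delta,t)$, hence $p\notin P(\delta,t)$, so $X$ moves at $\delta$ or later. There are thus $X$-nodes $\gamma\sqsubseteq\gamma_0\sqsubset\gamma_1\sqsubset\cdots$ on $p$. Choose $s_0$ with $v(p)\notin g(\gamma_0,s_0)$. Given $s_n$, choose $o\in g(\gamma_n,s_n)\setminus I$, and then $s_{n+1}$ with $o\notin g(\gamma_{n+1},s_{n+1})$. This is possible because $\gamma_n$ is not won and $\gamma_{n+1}$ is safe. Guarantees are comparable, so the sets $g(\gamma_n,s_n)$ strictly decrease. The first assumption now gives $v(p)\in g(\gamma_0,s_0)$, a contradiction.
\end{proof}

\section{On the topological transfer theorem}

The remaining main result of \cite{lp} concerns games in normal form and is independent of the above. We include it for completeness and claim no novelty: the proof is the original one, written without hyperspaces. The uniform openness of preferences assumed in \cite{lp} is stated here in uncurried form.

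\begin{theorem}[{\cite[Theorem 7]{lp}}]\label{thm:top}
Let $\mathcal G$ be a space of games with common compact strategy spaces $S_a$, and put $S:=\prod_a S_a$. Suppose that $\{(H,\sigma,\sigma')\mid\sigma\prec_a^H\sigma'\}$ is open in $\mathcal G\times S\times S$ for each $a$. If the games with a Nash equilibrium are dense in $\mathcal G$, then every game in $\mathcal G$ has one.
\end{theorem}

\begin{proof}
For each player $a$ and each $s\in S_a$, the pairs $(H,\sigma)$ at which deviating to $s$ is profitable form an open set. So the pairs where $\sigma$ is a Nash equilibrium of $H$ form a closed set. As $S$ is compact, the projection of this set to $\mathcal G$ is closed. It is also dense.
\end{proof}

\section{Outlook}

Lemma~\ref{lem:records} allows the sets $I_\gamma$ to fluctuate arbitrarily along a play. It may therefore be useful when the players are restricted to a class of strategies for which the usual recursive equations fail. One would then have to check that switching at records stays within the class, and that threats remain available.

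\end{document}
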